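\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Nested Blocks and a Superlinear Saving for Supersequences of All Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a sequence of length $m^2-(1-o(1))\,m\sqrt{2\log_2 m}$ in which every permutation of $m$ letters occurs as a subsequence. The shortest such sequences known before have length $m^2-(\frac52-o(1))m$. The construction rests on a property of periodic lists called pace. It allows one step to be applied repeatedly, and each application saves almost $m$ further elements. We also prove that every such sequence has length at least $m^2-25m^{3/2}$, which improves the known lower bounds.
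\end{abstract}

\noindent
Write $\rho<\sigma$ when the sequence $\rho$ is a subsequence of $\sigma$, not necessarily consecutive and possibly equal to $\sigma$. The members of a finite set $A$ are called letters, and $\sigma$ is a \emph{supersequence} over $A$ if $\rho<\sigma$ for every permutation $\rho$ of $A$. Let $f(m)$ be the least length of a supersequence over $m$ letters. For instance $f(3)=7$, which is attained by $\langle 1,2,1,3,1,2,1\rangle$.

The problem of finding $f(m)$ is due to Karp [2, Problem 36], and is surveyed by Engen--Vatter [3]. The bound $f(m)\le m^2-2m+4$ was proved by Newey [8], Adleman [1], Koutas--Hu [6], Galbiati--Preparata [4] and Mohanty [7]. Z\u{a}linescu [13] lowered it by one for $m\ge10$, and Radomirovi\'c [10] obtained $\lceil m^2-\frac73m+\frac{19}3\rceil$. The best construction so far, and the closest work to this paper, is that of Tan [11], whose skip letters give $m^2-\frac52m+O(m^{2/3})$. In all of these the saving over $m^2$ is linear in $m$. Newey had also put forward a formula that grows like $m^2-m\log_2m$ (see [3]), but it fails at $m=8$ (Tan [12]). This paper shows that the saving is nevertheless superlinear. For every $m\ge2$,
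\[
f(m)\le m^2-m\left(\sqrt{2\log_2m}-\log_2\log_2m-5\right).
\]
The construction is built in levels. One level recovers $m^2-2m+4$, two levels give $m^2-3m+O(m^{2/3})$, and $K$ levels give $m^2-(K+1)m+o(m)$.

In the other direction, Kleitman--Kwiatkowski [5] proved that $f(m)\ge m^2-C_\epsilon m^{7/4+\epsilon}$ for every $\epsilon>0$. An improvement to $m^2-Cm^{55/32}$ by Plaxton--Tan [9] is reported in [12]. The last section proves that
\[
f(m)\ge m^2-25m^{3/2}.
\]
The exact order of $m^2-f(m)$ remains open.

\section{Notation and Basic Results}

The length of a sequence $\sigma$ is $|\sigma|$, its $i$th element is $\sigma[i]$, and juxtaposition denotes concatenation. Sequences may be empty. As in [11], $[A]_k$ is the set of sequences of $k$ distinct letters of $A$, and $\sigma$ is \emph{$k$-complete} if $\rho<\sigma$ for all $\rho\in[A]_k$. Every sequence is $0$-complete. The first definition and theorem are Tan's [11, Definition 1 and Theorem 4], and we include the short proof.

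\begin{definition}
Let $|A|=n$. A list $\omega_1,\dots,\omega_n$ of sequences over $A$ is \emph{strongly complete} if both $\omega_1\cdots\omega_k$ and $\omega_{n-k+1}\cdots\omega_n$ are $k$-complete for every $1\le k\le n$.
\end{definition}

\begin{theorem}[Tan]\label{tan}
If $\omega_1,\dots,\omega_n$ is strongly complete over $A$ and $x\notin A$, then $x\omega_1x\omega_2x\cdots x\omega_nx$ is a supersequence over $A\cup\{x\}$.
\end{theorem}

\begin{proof}
Write a permutation as $\rho x\rho'$ with $|\rho|=k$. Then $\rho<\omega_1\cdots\omega_k$ and $\rho'<\omega_{k+1}\cdots\omega_n$, and a copy of $x$ stands between these two parts.
\end{proof}

Strong completeness concerns only the two ends of a list. To iterate a construction we need a property that holds from every starting point. We therefore use periodic lists, in which it takes $r$ short terms to accommodate one letter of a permutation.

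\begin{definition}
A \emph{periodic list} over $A$ is a family $(\sigma_i)_{i\in\mathbb Z}$ of finite sequences over $A$, called its \emph{terms}, that is periodic in $i$. Let $r$ be a positive integer. The list has \emph{pace $r$} if, for every $0\le k\le|A|$, the concatenation of any $rk+1$ consecutive terms is $k$-complete. Its \emph{saving} at this pace is
\[
\delta=|A|-r\ell,
\]
where $\ell$ is the mean length of a term over a period.
\end{definition}

\begin{theorem}\label{convert}
If there is a periodic list over $n\ge2$ letters with pace $r$ and saving $\delta$, then
\[
f(n+1)\le n+1+\left(n+\frac2r\right)(n-\delta).
\]
\end{theorem}

\begin{proof}
By averaging over a period, some $rn+2$ consecutive terms have total length at most $(rn+2)\ell=(n+2/r)(n-\delta)$. Concatenate them in order into $n$ sequences $\omega_1,\dots,\omega_n$, using $r+1$ terms for each of $\omega_1$ and $\omega_n$, and $r$ terms for each of the others. The first $k$ of these sequences comprise at least $rk+1$ consecutive terms, and so do the last $k$. Hence $\omega_1,\dots,\omega_n$ is strongly complete. Theorem~\ref{tan} turns it into a supersequence by adding $n+1$ elements.
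\end{proof}

The list at the first level is the cyclic pattern behind the classical constructions.

\begin{definition}
For $r\ge1$, let $L(r)$ be the periodic list over $\{1,\dots,r\}$ whose terms with indices $1,\dots,r+1$ are
\[
\langle1\rangle,\ \langle2\rangle,\ \dots,\ \langle r\rangle,\ \langle\,\rangle,
\]
and whose period is $r+1$.
\end{definition}

\begin{lemma}\label{first}
The list $L(r)$ has pace $r$ and saving $r/(r+1)$.
\end{lemma}

\begin{proof}
Let $\rho$ be a sequence of distinct letters. From any starting point, $\rho[1]$ is found within $r+1$ terms. Each later letter of $\rho$ differs from its predecessor, so it is found within $r$ further terms. The saving is $r-r\cdot r/(r+1)=r/(r+1)$.
\end{proof}

\begin{example}
Theorem~\ref{convert} applied to $L(n)$ gives $f(n+1)\le n^2+4-3/(n+1)$. With $m=n+1$, rounding down yields the classical bound $f(m)\le m^2-2m+4$.
\end{example}

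\section{Higher Level Lists}

This section turns a list of pace $2r$ into a list of pace $r$ over a larger set. The old saving is kept in full, and almost $1$ is added to it when the new letters are numerous enough.

The old letters will recur slightly less often than the new ones. In this respect they resemble the skip letters of Radomirovi\'c [10] and Tan [11]. The difference is that the new letters are gathered into $r$ blocks, which are never split. The blocks are inserted cyclically after every second term of the old list, with an occasional pause. The result is again a list with a pace, so the step can be repeated.

\begin{definition}\label{extension}
Let $r\ge1$, and let $(\tau_i)$ be a periodic list over a set $B$ of $b$ letters. Let $S$ be a set of $s\ge1$ letters disjoint from $B$, and put
\[
h=\lceil s/r\rceil,\qquad P=r(b+h).
\]
The \emph{$r$-extension} of $(\tau_i)$ by $S$ is the periodic list $(\sigma_i)$ over $A=B\cup S$ obtained as follows.
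\begin{enumerate}
\item Distribute the letters of $S$ among $r$ sequences $\phi_1,\dots,\phi_r$ of length at most $h$, using each letter exactly once. These sequences are the \emph{blocks}.
\item Call an integer $i$ a \emph{pause} if it is divisible by $P+1$, and \emph{active} otherwise. If $i$ is a pause, let $\gamma_i$ be empty. Let $\gamma_1,\dots,\gamma_P$ be the list $\phi_1,\dots,\phi_r$ repeated $b+h$ times, and extend $(\gamma_i)$ with period $P+1$.
\item For every integer $i$, define
\[
\sigma_i=\tau_{2i-1}\,\gamma_i\,\tau_{2i}.
\]
\end{enumerate}
\end{definition}

As $i$ runs through the active integers, $\gamma_i$ runs through the blocks in cyclic order. A pause delays this cycle without disturbing its order.

\begin{example}
Take $r=2$ and $(\tau_i)=L(4)$, with blocks $\phi_1=\langle\mathbf5,\mathbf6\rangle$ and $\phi_2=\langle\mathbf7,\mathbf8\rangle$. Then $b=4$, $h=2$ and $P=12$. The terms up to and just past the pause at $13$ are
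\[
\begin{array}{lll}
\sigma_1=\langle1,\mathbf5,\mathbf6,2\rangle,&\sigma_2=\langle3,\mathbf7,\mathbf8,4\rangle,&\sigma_3=\langle\mathbf5,\mathbf6,1\rangle,\\
\sigma_4=\langle2,\mathbf7,\mathbf8,3\rangle,&\sigma_5=\langle4,\mathbf5,\mathbf6\rangle,&\sigma_6=\langle1,\mathbf7,\mathbf8,2\rangle,\\
\sigma_7=\langle3,\mathbf5,\mathbf6,4\rangle,&\sigma_8=\langle\mathbf7,\mathbf8,1\rangle,&\sigma_9=\langle2,\mathbf5,\mathbf6,3\rangle,\\
\sigma_{10}=\langle4,\mathbf7,\mathbf8\rangle,&\sigma_{11}=\langle1,\mathbf5,\mathbf6,2\rangle,&\sigma_{12}=\langle3,\mathbf7,\mathbf8,4\rangle,\\
\sigma_{13}=\langle1\rangle,&\sigma_{14}=\langle2,\mathbf5,\mathbf6,3\rangle,&\sigma_{15}=\langle4,\mathbf7,\mathbf8\rangle.
\end{array}
\]
\end{example}

The next lemma is the main step. An embedding is allowed $r$ terms for each letter, and every pause costs it one term. However, a block has at most $h$ letters, so a long sequence of distinct letters has to change blocks repeatedly. Every change of block gains at least one term, and $P$ is chosen so that these gains pay for all pauses but one.

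\begin{lemma}\label{core}
If $(\tau_i)$ has pace $2r$, then its $r$-extension $(\sigma_i)$ has pace $r$.
\end{lemma}

\begin{proof}
Fix an integer $t$ and $\rho\in[A]_k$. We must show that $\rho$ is a subsequence of
\[
\omega=\sigma_{t+1}\sigma_{t+2}\cdots\sigma_{t+rk+1}.
\]
If $\rho$ has no letter of $S$, this holds because $\omega$ contains $2rk+2$ consecutive terms of $(\tau_i)$. Otherwise let $i_1<\dots<i_q$ be the positions in $\rho$ of the letters of $S$. We place these letters first, and fill in the letters of $B$ afterwards.

\medskip\noindent\emph{Placing the letters of $S$.}
Let $e(1)<e(2)<\cdots$ be the active integers greater than $t$, and put $i_0=p_0=0$. Any $r$ successive active integers carry all the blocks. So for $j=1,\dots,q$ in turn we can choose an integer $p_j$ such that $\rho[i_j]$ occurs in $\gamma_{e(p_j)}$ and
\begin{equation}\label{choice}
r(i_j-i_{j-1}-1)+1\le p_j-p_{j-1}\le r(i_j-i_{j-1}).
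\end{equation}
Match $\rho[i_j]$ with its occurrence in $\gamma_{e(p_j)}$.

Put $d_j=ri_j-p_j$ and $d=d_q$. The upper bound in \eqref{choice} gives
\[
0\le d_1\le d_2\le\dots\le d_q=d.
\]
If $d_j=d_{j'}$, then $p_j\equiv p_{j'}\pmod r$, so $\rho[i_j]$ and $\rho[i_{j'}]$ belong to the same block. Since the letters of $\rho$ are distinct, each of the values $0,\dots,d$ is taken by at most $h$ of $d_1,\dots,d_q$. Thus $q\le h(d+1)$. Also $\rho$ has at most $b$ letters of $B$, so $i_q\le b+q$. It follows that
\[
p_q\le ri_q\le r\bigl(b+h(d+1)\bigr)\le P(d+1).
\]
The $(P+1)(d+1)$ integers following $t$ consist of $P(d+1)$ active integers and $d+1$ pauses. Hence at most $d+1$ pauses lie strictly between $t$ and $e(p_q)$, and
\begin{equation}\label{last}
e(p_q)\le t+p_q+d+1=t+ri_q+1.
\end{equation}
In particular, all the chosen occurrences lie in $\omega$. They are in the correct order by the lower bound in \eqref{choice}.

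\medskip\noindent\emph{Placing the letters of $B$.}
The remaining letters of $\rho$ form $q+1$ runs of distinct letters of $B$, some of which may be empty. As $(\tau_i)$ has pace $2r$, a run of length $u$ can be embedded in any $2ru+1$ consecutive terms of $(\tau_i)$. We check that each run has this much room.
\begin{enumerate}
\item The first run has length $u=i_1-1$. The number of terms of $(\tau_i)$ in $\omega$ before $\gamma_{e(p_1)}$ is
\[
2(e(p_1)-t)-1\ge2p_1-1\ge2ru+1,
\]
by \eqref{choice}.
\item For $2\le j\le q$, the run between $\rho[i_{j-1}]$ and $\rho[i_j]$ has length $u=i_j-i_{j-1}-1$. The number of terms of $(\tau_i)$ between $\gamma_{e(p_{j-1})}$ and $\gamma_{e(p_j)}$ is
\[
2\bigl(e(p_j)-e(p_{j-1})\bigr)\ge2(p_j-p_{j-1})\ge2ru+2,
\]
again by \eqref{choice}.
\item The last run has length $u=k-i_q$. The number of terms of $(\tau_i)$ in $\omega$ after $\gamma_{e(p_q)}$ is
\[
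2\bigl(t+rk+1-e(p_q)\bigr)+1\ge2ru+1,
\]
by \eqref{last}.
\end{enumerate}
Therefore $\rho<\omega$.
\end{proof}

\begin{theorem}\label{step}
Suppose there is a periodic list over $b$ letters with pace $2r$ and saving $\delta$. Let $n>b$ and $s=n-b$. Then there is a periodic list over $n$ letters with pace $r$ and saving
\[
\delta+\frac{s}{r(b+\lceil s/r\rceil)+1}\ \ge\ \delta+1-\frac{r(b+1)}{n}.
\]
\end{theorem}

\begin{proof}
Take the $r$-extension by $s$ new letters, which has pace $r$ by Lemma~\ref{core}. The mean length of $\tau_i$ is $(b-\delta)/(2r)$, and the mean length of $\gamma_i$ is $\frac{P}{P+1}\cdot\frac sr$. So the mean length $\ell$ of $\sigma_i$ satisfies
\[
r\ell=b-\delta+\frac{Ps}{P+1}=n-\delta-\frac{s}{P+1},
\]
which gives the stated saving. Since $r\lceil s/r\rceil+1\le s+r$, we have
\[
\frac{s}{P+1}\ge\frac{s}{s+r(b+1)}=1-\frac{r(b+1)}{s+r(b+1)}\ge1-\frac{r(b+1)}{n}.\qedhere
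\]
\end{proof}

\begin{example}
The $10$-extension of $L(20)$ by $980$ letters is a list over $1000$ letters with pace $10$ and saving $\frac{20}{21}+\frac{980}{1181}$. Theorem~\ref{convert} gives $f(1001)\le999418$. For $m=1001$ we have $m^2-\frac52m=999498.5$, so two levels already improve on all the bounds of [11] at this size.
\end{example}

\section{Size of the Supersequence}

We now stack $K$ levels. The pace is halved at each step, so the first level has pace $2^{K-1}r$ if the last is to have pace $r$.

\begin{theorem}\label{levels}
Let $K\ge2$ and $r\ge2$ be integers. If $m>2^{K(K-1)/2}\,r^{2K-1}$, then
\[
f(m)\le m^2-\left(K+1-\frac{2K+1}{r}\right)(m-1).
\]
\end{theorem}

\begin{proof}
Put $n=m-1$, and $r_j=2^{K-j}r$ for $1\le j\le K$. Define
\[
n_1=r_1,\qquad n_j=r\,r_j\,n_{j-1}\quad(1<j<K),\qquad n_K=n.
\]
By hypothesis,
\[
r\,r_K\,n_{K-1}=r^{K-1}r_1r_2\cdots r_K=2^{K(K-1)/2}\,r^{2K-1}\le n.
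\]
Hence $n_j\ge r\,r_j\,n_{j-1}>n_{j-1}$ for all $2\le j\le K$.

By Lemma~\ref{first}, $L(r_1)$ is a list over $n_1$ letters with pace $r_1$ and saving at least $1-1/r$. For $j=2,\dots,K$, Theorem~\ref{step} passes from $n_{j-1}$ letters at pace $r_{j-1}=2r_j$ to $n_j$ letters at pace $r_j$. This increases the saving by at least
\[
1-\frac{r_j(n_{j-1}+1)}{n_j}\ge1-\frac2r.
\]
The final list has $n$ letters, pace $r$ and saving $\delta\ge K-(2K-1)/r>0$. Since $n^2+n+1=m^2-n$, Theorem~\ref{convert} gives
\[
f(m)\le n^2+n+1+\frac{2n}r-\delta n\le m^2-\left(K+1-\frac{2K+1}r\right)n.\qedhere
\]
\end{proof}

Keeping $K$ fixed shows that the coefficient $\frac52$ of [11] can be replaced by any constant.

\begin{corollary}
For every integer $K\ge2$ there is a constant $C_K$ such that
\[
f(m)\le m^2-(K+1)m+C_K\,m^{1-1/(2K-1)}
\]
for all $m\ge1$. In particular, $f(m)\le m^2-3m+O(m^{2/3})$.
\end{corollary}

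\begin{proof}
For large $m$, take the largest $r$ allowed by Theorem~\ref{levels}. It is at least a positive constant, depending on $K$, times $m^{1/(2K-1)}$. The finitely many remaining $m$ are covered by enlarging $C_K$.
\end{proof}

Letting $K$ grow with $m$ gives the main result.

\begin{theorem}\label{main}
For every $m\ge2$,
\[
f(m)\le m^2-m\left(\sqrt{2\log_2m}-\log_2\log_2m-5\right).
\]
\end{theorem}

\begin{proof}
Put
\[
y=\sqrt{2\log_2m},\qquad z=2\log_2(2y)=3+\log_2\log_2m,\qquad K=\lfloor y-z\rfloor.
\]
We claim that $f(m)\le m^2-K(m-1)$. For $K\le1$ this follows from $f(m)\le m^2-m+1$, which is Theorem~\ref{tan} with every $\omega_i$ a permutation of $m-1$ letters. For $K\ge2$, take $r=2K+1$. As $z\ge3$, we have $r\le2y$, and so
\[
\log_2\left(2^{K(K-1)/2}\,r^{2K-1}\right)<\frac{K^2}2+Kz<\frac{(K+z)^2}2\le\frac{y^2}2=\log_2m.
\]
Thus Theorem~\ref{levels} applies and proves the claim. Finally $K>y-z-1$ and $K\le m$, so $K(m-1)\ge(K-1)m\ge(y-z-2)m$.
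\end{proof}

\section{Lower Bound}

This section is independent of the construction. Like Kleitman--Kwiatkowski [5], we argue by induction, and we set $f(0)=0$. The first lemma is the usual removal argument, stated for several letters at once. For one letter it appears in [10] and in [11, Lemma 25].

\begin{lemma}\label{remove}
Let $\alpha\beta$ be a supersequence over a set $A$ of $m$ letters, and suppose that $\rho\in[A]_j$ is not a subsequence of $\alpha$. Then at least $f(m-j)$ elements of $\beta$ are letters that do not occur in $\rho$.
\end{lemma}

\begin{proof}
Let $\pi$ be a permutation of the letters outside $\rho$. Any embedding of $\rho\pi$ in $\alpha\beta$ places the last letter of $\rho$ in $\beta$, so $\pi<\beta$. Deleting the letters of $\rho$ from $\beta$ therefore leaves a supersequence over $m-j$ letters.
\end{proof}

The shortest initial part of a supersequence that contains all $m$ letters has length at least $m$, and what follows it contains all permutations of the letters other than its last one. This gives the elementary bound $f(m)\ge m(m+1)/2$ of [5].

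To do better, we look for a sequence $\rho$ that is missing from a long initial part $\alpha$, and whose letters occur often in $\beta$. The next lemma builds many candidates for $\rho$ at once and averages over them. When letters have weights, the weight of a sequence is the sum of the weights of its elements.

\begin{lemma}\label{missing}
Let $\alpha$ be a sequence and $U$ a set of letters. Suppose each $a\in U$ occurs $c_a$ times in $\alpha$ and has a weight $w_a\ge\frac12$. Let $N$ and $W$ be positive integers such that
\[
N+2W\le|U|\qquad\text{and}\qquad\sum_{a\in U}(c_a+1)w_a\le NW.
\]
Then some sequence of distinct letters of $U$ has weight at most $W$ and is not a subsequence of $\alpha$.
\end{lemma}

\begin{proof}
We read $\alpha$ from left to right and maintain $N$ sequences over $U$. Each consists of distinct letters, and no two have the same last letter. At the start they are $N$ different single letters. Call a sequence \emph{light} if its weight is at most $W$.

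When the letter just read is the last letter of a light sequence $\rho$, append to $\rho$ a letter of $U$ that neither occurs in $\rho$ nor ends one of the other sequences. Such a letter exists, because $|\rho|\le2W$ and so at most $2W+N-1<|U|$ letters are excluded. In all other cases do nothing.

After every step, no light sequence is a subsequence of the part of $\alpha$ read so far. This is clear at the start. Suppose it holds after reading $\alpha'$, let $a$ be the next letter, and let $\rho$ be light. If $\rho$ does not end in $a$, then $\rho\not<\alpha'a$. If it does, it is replaced by some $\rho a'$, and $\rho a'<\alpha'a$ would imply $\rho<\alpha'$. A sequence that is not light never becomes light, so the assertion follows.

Once a letter $a$ is put at the end of a sequence, it cannot be used again until that sequence is extended, and this happens only when $a$ is read. So $a$ is used at most $c_a+1$ times altogether. The final weights of the $N$ sequences thus add up to at most $NW$, and one of the sequences is light.
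\end{proof}

\begin{theorem}
For every $m\ge1$, we have $f(m)\ge m^2-25m^{3/2}$.
\end{theorem}

\begin{proof}
Let $g(x)=x^2-25x^{3/2}$, and suppose that $m$ is least with $f(m)<g(m)$. Since $f(m)\ge m^2/2$, we have $\sqrt m>50$. Put $\theta=g'(m)=2m-\frac{75}2\sqrt m$. The function $g$ is convex for $x\ge m/2$, so
\begin{equation}\label{tangent}
f(m-j)\ge g(m-j)\ge g(m)-j\theta>f(m)-j\theta\qquad(1\le j\le m/2).
\end{equation}

Let $k=\lceil\sqrt m\,\rceil$, so that $km\le m^2/2\le f(m)$. Write a shortest supersequence over a set $A$ of $m$ letters as $\alpha\beta$ with $|\alpha|=km$. Define $c_a$ and $\lambda_a$ by saying that the letter $a$ occurs $c_a$ times in $\alpha$ and $\theta-\lambda_a$ times in $\beta$. If $\rho\in[A]_j$ is not a subsequence of $\alpha$, then Lemma~\ref{remove} gives
\[
f(m-j)\le f(m)-km-j\theta+\sum_{a\in\rho}\lambda_a.
\]
Comparing this with \eqref{tangent}, we obtain
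\begin{equation}\label{heavy}
\sum_{a\in\rho}\lambda_a>km\qquad\text{whenever }\rho\in[A]_j,\ j\le m/2\text{ and }\rho\not<\alpha.
\end{equation}
We will use Lemma~\ref{missing} to contradict \eqref{heavy}.

\medskip\noindent\emph{The size of the $\lambda_a$.}
Deleting all copies of one letter from $\alpha\beta$ leaves a supersequence over $m-1$ letters. So each letter occurs at most $f(m)-f(m-1)<\theta$ times, and $\lambda_a>0$. By \eqref{tangent} we also have $f(m)\ge f(m-1)\ge g(m)-2m$. Hence the mean $\lambda$ of the $\lambda_a$ satisfies
\begin{equation}\label{mean}
\lambda=\theta-\frac{f(m)}m+k\le m-\frac{23}2\sqrt m+3\le m-9\sqrt m.
\end{equation}

\medskip\noindent\emph{The choice of letters and weights.}
Put
\[
x_a=\frac{c_a}k,\qquad y_a=\frac{\lambda_a}\lambda,\qquad u_a=\frac{x_a+y_a}2,\qquad w_a=\max\left(y_a,\tfrac12\right).
\]
The mean of $u_a$ over $A$ is $1$. Let $U$ consist of $\lfloor m/2\rfloor$ letters with the smallest values of $u_a$, and let $\mu=\max(1,\max_{a\in U}u_a)$. Then
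\[
\sum_{a\in U}u_a\le(2-\mu)|U|.
\]
This is immediate if $\mu=1$. If $\mu>1$, then $u_a\ge\mu$ for all $a\notin U$, and it follows from
\[
\sum_{a\in U}(1-u_a)=\sum_{a\notin U}(u_a-1)\ge(\mu-1)|U|.
\]
For $a\in U$ we have $x_ay_a\le u_a^2\le\mu u_a$ and $x_a/2\le u_a\le\mu u_a$, so $x_aw_a\le\mu u_a$. Also $w_a\le2u_a+\frac12$. Since $\mu\ge1$ and $\mu(2-\mu)\le1$, we conclude that
\[
\sum_{a\in U}(c_a+1)w_a\le k\mu(2-\mu)|U|+\tfrac52|U|\le(k+3)|U|.
\]

\medskip\noindent\emph{The contradiction.}
Take $W=k+9$ and $N=|U|-2W$. As $\sqrt m>50$, we have $W^2\le(\sqrt m+10)^2\le\frac32(m-1)\le3|U|$. Therefore
\[
NW=(k+9)|U|-2W^2\ge(k+3)|U|,
\]
and in particular $N$ is positive. Lemma~\ref{missing} now gives a sequence $\rho\not<\alpha$ of distinct letters of $U$ with weight at most $W$. Its length is at most $|U|\le m/2$, and by \eqref{mean},
\[
\sum_{a\in\rho}\lambda_a\le\lambda\sum_{a\in\rho}w_a\le(m-9\sqrt m)(k+9)\le km.
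\]
This contradicts \eqref{heavy}.
\end{proof}

\begin{thebibliography}{13}
\bibitem{1} Adleman, L. (1974). Short permutation strings. \emph{Discrete Math.} 10: 197--200.
\bibitem{2} Chv\'atal, V., Klarner, D. A., Knuth, D. E. (1972). Selected combinatorial research problems. Technical Report STAN-CS-72-292, Stanford University.
\bibitem{3} Engen, M., Vatter, V. (2021). Containing all permutations. \emph{Amer. Math. Monthly} 128: 4--24.
\bibitem{4} Galbiati, G., Preparata, F. P. (1976). On permutation-embedding sequences. \emph{SIAM J. Appl. Math.} 30: 421--423.
\bibitem{5} Kleitman, D. J., Kwiatkowski, D. J. (1976). A lower bound on the length of a sequence containing all permutations as subsequences. \emph{J. Combin. Theory Ser. A} 21: 129--136.
\bibitem{6} Koutas, P. J., Hu, T. C. (1975). Shortest string containing all permutations. \emph{Discrete Math.} 11: 125--132.
\bibitem{7} Mohanty, S. P. (1980). Shortest string containing all permutations. \emph{Discrete Math.} 31: 91--95.
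\bibitem{8} Newey, M. (1973). Notes on a problem involving permutations as subsequences. Technical Report STAN-CS-73-340, Stanford University.
\bibitem{9} Plaxton and Tan (2025). Improvement on the lower bound of supersequence over finite set. Cited as reported in [12].
\bibitem{10} Radomirovi\'c, S. (2012). A construction of short sequences containing all permutations of a set as subsequences. \emph{Electron. J. Combin.} 19(4): Paper 31.
\bibitem{11} Tan, O. (2022). Skip letters for short supersequence of all permutations. arXiv:2201.06306.
\bibitem{12} Tan, O. (2025). Conjecture on supersequence lower bound related to Connell sequence. arXiv:2501.11386.
\bibitem{13} Z\u{a}linescu, E. (2011). Shorter strings containing all $k$-element permutations. \emph{Inform. Process. Lett.} 111: 605--608.
\end{thebibliography}

\end{document}
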